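\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}
\newenvironment{enui}{\begin{enumerate}[(i)]}{\end{enumerate}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Db}{\bar D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\U}{U}

\title[Non-abelian vortices: the second order equations]{Non-abelian Vortices over the Plane:\\ All Solutions of the Second Order Equations}
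\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Yang--Mills--Higgs energy on $\R^2$ for the group $\U(n)$ with $N$ fundamental Higgs fields, at critical coupling. For $n=N=1$, C.~H.~Taubes proved in 1980 that every critical point of finite energy is a vortex or an antivortex. This article determines the critical points of finite energy for all $n$ and $N$. Each of them is the direct sum of a vortex and an antivortex that satisfy two orthogonality relations. Their gauge classes correspond bijectively to certain couples of submodules of $\C[z]^N$, and their energy is quantized. The stable ones are exactly the vortices and the antivortices. One step of the instability proof uses the separation of massless and massive fields that underlies F.~Ziltener's Fredholm theory for vortices over the plane.
\end{abstract}

\maketitle
\tableofcontents

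\section{Main result and motivation}\label{sec:main}

Let $n,N\geq1$, and let $E$ be a hermitian vector bundle of rank $n$ over $\R^2=\C$. A \emph{pair} $w=(u,A)$ of rank $n$ consists of a smooth section $u$ of $\Hom(\C^N,E)$ and a smooth unitary connection $A$ on $E$. Two pairs are \emph{gauge equivalent} if a unitary bundle isomorphism carries one to the other. We write $\nabla_1,\nabla_2$ for the covariant derivatives in the coordinate directions, and
\[D:=\nabla_1-i\nabla_2,\qquad \Db:=\nabla_1+i\nabla_2,\qquad f:=i[\nabla_1,\nabla_2],\qquad m:=\one-uu^*.\]
Thus $f$ and $m$ are hermitian endomorphisms of $E$. With $|X|^2:=\tr XX^*$, the \emph{energy} of $w$ is
\begin{equation}\label{eq:energy}
\En(w):=\int_{\R^2}|\nabla u|^2+\tfrac12|f|^2+\tfrac12|m|^2 .
\end{equation}
This is the Yang--Mills--Higgs energy \cite{CGS,Mu} of the Hamiltonian action of $\U(n)$ on $\Hom(\C^N,\C^n)$. The moment map is a multiple of $m$, and for $N\geq n$ the symplectic quotient is a Grassmannian. In physics, (\ref{eq:energy}) is the basic model for non-abelian vortex strings \cite{HT,ABEKY}, with a single gauge coupling for the whole group $\U(n)$.

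By a \emph{solution} we mean a pair of finite energy that satisfies the Euler--Lagrange equations
\begin{equation}\label{eq:EL}
(\nabla_1^2+\nabla_2^2)u+mu=0,\qquad \Db f=(\Db u)u^*-u(Du)^*.
\end{equation}
A \emph{vortex} is a pair of finite energy with $\Db u=0$ and $f=m$. An \emph{antivortex} is a pair of finite energy with $Du=0$ and $f=-m$. Both are solutions.

For $n=N=1$, C.~H.~Taubes showed that there are no other solutions (see \cite{T1} and \cite[Chapter III]{JT}). The analogous statements for the non-abelian theories in dimensions three and four are false \cite{T2,SSU}, and no classification of the additional critical points is known there. This raises the question of what replaces Taubes' theorem for non-abelian vortices. The first order equations have been studied thoroughly, see for example \cite{BDW,HT,EINOS,VW}. To my knowledge, the solutions of (\ref{eq:EL}) have not been determined for any $N\geq n\geq2$. The present article determines them in all cases.

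To state the answer, let $w_\pm=(u_\pm,A_\pm)$ be pairs on bundles $E_\pm$, where rank $0$ is allowed. Their \emph{direct sum} is the pair on $E_+\oplus E_-$ with connection $A_+\oplus A_-$ and section $x\mapsto(u_+x,u_-x)$. We call a vortex $w_+$ and an antivortex $w_-$ \emph{compatible} iff
\begin{equation}\label{eq:compat}
u_+u_-^*=0,\qquad u_+D(u_-^*)=0.
\end{equation}

Every submodule $S$ of the module $\C[z]^N$ of polynomial row vectors is free. A \emph{basis matrix} of $S$ is a matrix whose rows form a basis of $S$. We define $\deg S$ to be the largest degree of a maximal minor of a basis matrix, and $\deg\{0\}:=0$. For $P,Q\in\C[z]^N$ we put $P\cdot Q:=\sum_jP_jQ_j$ and $Q':=dQ/dz$.

\begin{defi}\label{defi:adm}
An \emph{admissible datum} of rank $n$ is a couple $(S_+,S_-)$ of submodules of $\C[z]^N$ such that $\rk S_++\rk S_-=n$, the module $S_-$ contains no nonzero constant vector, and
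\[P\cdot Q=0,\qquad P\cdot Q'=0,\qquad\forall P\in S_+,\ Q\in S_-.\]
\end{defi}

The \emph{Morse index} $\ind w$ of a solution is the supremum of the real dimensions of the spaces of smooth compactly supported variations on which the second variation of $\En$ is negative definite. We call $w$ \emph{stable} iff $\ind w=0$.

\begin{thm}\label{thm:main} For all $n,N\geq1$ the following assertions are true.
\begin{enui}
\item\label{main:split} {\bf (Splitting)} A pair is a solution if and only if it is gauge equivalent to the direct sum of a vortex and an antivortex that are compatible.
\item\label{main:class} {\bf (Classification)} There is a canonical bijection between the gauge classes of solutions of rank $n$ and the admissible data of rank $n$. If $w$ corresponds to $(S_+,S_-)$ and $d_\pm:=\deg S_\pm$, then
\begin{equation}\label{eq:quant}
\En(w)=2\pi(d_++d_-),\qquad\int_{\R^2}\tr f=2\pi(d_+-d_-).
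\end{equation}
\item\label{main:stab} {\bf (Stability)} A solution is stable if and only if it is a vortex or an antivortex. If $N=n$ then
\begin{equation}\label{eq:ind}
\ind w\geq2\max\big\{d_+\rk(m-f),\ d_-\rk(m+f)\big\}.
\end{equation}
The ranks in this formula do not depend on the point of $\R^2$.
\end{enui}
\end{thm}

\begin{cor}\label{cor:main}
Every solution whose holonomy acts irreducibly on $\C^n$ is a vortex or an antivortex. Every solution that is neither has energy at least $\big|\int\tr f\big|+4\pi$.
\end{cor}

Indeed, in the first case one of the two summands has rank $0$. In the second case both summands have positive energy, so $d_\pm\geq1$.

Solutions of the second kind exist whenever $N\geq n\geq2$. For $n=N=2$ one can take $S_+$ and $S_-$ to be generated by $(P,0)$ and $(0,Q)$, with nonconstant polynomials $P,Q$. This places an abelian vortex and an abelian antivortex in different diagonal entries. If $N=n$ then every solution has such a block form, for a constant orthogonal splitting of $\C^N$ (see Lemma \ref{le:mod}). For $N>n$ this is no longer so. For example, the vectors
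\[(z^2,-2z,1),\qquad(1,z,z^2)\]
generate an admissible datum with $n=2$ and $N=3$. The corresponding solution has energy $8\pi$ and total flux $0$.

More generally, let $N=n+1$, let $\gamma\in\C[z]^N$ have linearly independent components, and let $0\leq k\leq n$. Let $S_-$ consist of the polynomial vectors in the $\C(z)$-span of $\gamma,\ldots,\gamma^{(k-1)}$, and let $S_+$ be the annihilator of $\gamma,\ldots,\gamma^{(k)}$. For the resulting solution, $z\mapsto\ker u(z)$ is the harmonic sphere in $\C P^n$ that J.~Eells and J.~C.~Wood \cite{EW} associate with $\gamma$ and $k$. The relations (\ref{eq:compat}) are a gauged form of the conditions used in \cite{EW,ErW} to construct harmonic maps. The model with $n=1$ and the same $N$ also has quotient $\C P^{N-1}$, but it has only vortices and antivortices.

Neither the second relation in (\ref{eq:compat}) nor the finiteness of the energy can be dropped. The vectors $(1,z)$ and $(-z,1)$ give a vortex and an antivortex that satisfy only the first relation. For $n=1$, the pair with $u=0$ and $f=2$ satisfies (\ref{eq:EL}), but neither of the first order systems.

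\medskip
\noindent{\bf Remark.} \textit{The bound (\ref{eq:ind}) is not claimed to be sharp; the exact Morse index is left open. The proof also uses that the centre of $\U(n)$ and $\operatorname{SU}(n)$ have the same coupling constant.}
\medskip

One step of the instability proof uses an idea from F.~Ziltener's Fredholm theory \cite{Z1}. There the linearized vortex operator is split near infinity into two blocks. The first one is a Cauchy--Riemann operator along the symplectic quotient, and its natural domain contains fields that are not square integrable. In the second one the infinitesimal action $L_u$ enters as a mass, and this block is Fredholm for every polynomial weight. In our model the square of the massive block corresponds to
\begin{equation}\label{eq:L}
\LL h:=-(\nabla_1^2+\nabla_2^2)h+uu^*h+huu^*,
\end{equation}
where the last two terms are $L_u^*L_uh$.

As for the splitting, (\ref{eq:EL}) says that the defect of a solution in the vortex equations is annihilated by the adjoint of the linearized operator. Eliminating $\Db u$, which contains the massless fields, gives $\LL(m-f)=2(\Db u)(\Db u)^*$. Although $\LL$ is a system, it obeys a maximum principle for the cone of nonnegative matrices. This yields the matrix inequality $-m\leq f\leq m$, and a scaling identity then forces $(m+f)(m-f)=0$. In the instability proof, the destabilizing variations are obtained from holomorphic data, not necessarily square integrable, by inverting the massive block on a weighted space.

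Combining a pointwise inequality with a scaling identity is Taubes' strategy in the abelian case. For $n=1$ his argument extends to all $N$ with little change, so the new content concerns $n\geq2$. The treatment of the kernel of a nonnegative matrix solution follows R.~Hamilton \cite{Ha}. Testing the second variation on the kernel of a linearized first order operator goes back to \cite{SY,T3}. Theorems of the type ``stable implies first order'' are known for Yang--Mills fields \cite{BL}, for $\operatorname{SU}(2)$ monopoles \cite{T3}, and for abelian vortices on $S^2$ and $T^2$ \cite{Ch}. M.~Stern \cite{St} splits energy minimizing Yang--Mills connections on homogeneous four-manifolds into self-dual and anti-self-dual parts. The splitting in Theorem \ref{thm:main} needs no stability assumption.

\subsection*{Organization of the article}
Section \ref{sec:back} collects the variation formulas and the known classification of vortices. In Section \ref{subsec:reform} we reduce Theorem \ref{thm:main} to a splitting theorem and an instability theorem. The first is proved in Sections \ref{subsec:split} and \ref{subsec:proofs}, the second in Section \ref{subsec:unstable}. Appendix \ref{sec:weighted} treats the massive block on weighted spaces. Appendix \ref{sec:aux} contains three lemmas on vortices and modules.

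\section{Background and notation}\label{sec:back}

We write
\[\lan X,Y\ran:=\operatorname{Re}\tr XY^*,\quad \Herm X:=\tfrac12(X+X^*),\quad \Delta_A:=\nabla_1^2+\nabla_2^2,\quad h_\pm:=m\pm f,\]
and $\lan z\ran:=(1+|z|^2)^{1/2}$. We fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set $\chi_R(z):=\chi(|z|/R)$. Sections annihilated by $\Db$ are called holomorphic. On functions, $D=2\partial_z$ and $\Db=2\partial_{\bar z}$. We have
\begin{equation}\label{eq:DD}
(DX)^*=\Db(X^*),\qquad D\Db=\Delta_A+f,\qquad\Db D=\Delta_A-f,
\end{equation}
where $f$ acts on $\End E$ by the commutator.

The \emph{conjugate} of a pair $w$ is the pair $\bar w:=(\bar u,\bar A)$ on $\bar E$. Conjugation preserves the energy and the Morse index. It interchanges $(\Db u,h_-)$ with the conjugate of $(Du,h_+)$, and hence vortices with antivortices.

\subsection*{The first and second variation}
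A \emph{variation} $\zeta=(v,\alpha)$ consists of smooth sections $v$ of $\Hom(\C^N,E)$ and $\alpha$ of $\End E$. The pair $w+\eps\zeta$ is obtained by replacing $u,\Db,D$ by $u+\eps v$, $\Db+\eps\alpha$, $D-\eps\alpha^*$. Since $f=-\frac12[\Db,D]$, this changes $\Db u$ and $h_-$ into
\begin{gather*}
\Db u+\eps(\Db v+\alpha u)+\eps^2\alpha v,\\
h_--\eps\Herm(D\alpha+2vu^*)-\eps^2\big(vv^*+\tfrac12[\alpha,\alpha^*]\big).
\end{gather*}
By (\ref{eq:DD}) the integrand in (\ref{eq:energy}) equals
\[|\Db u|^2+\tfrac12|h_-|^2+\tr f+\tfrac12\operatorname{Re}\Big(\Db\tr\big((Du)u^*\big)-D\tr\big((\Db u)u^*\big)\Big).\]
Only the first two terms contribute to the change of $\En$ under a compactly supported variation. For such a $\zeta$ it follows that
\begin{equation}\label{eq:first}
d\En(w)\zeta=\int\big\lan\Db h_-+2(\Db u)u^*,\alpha\big\ran-2\big\lan D\Db u+h_-u,v\big\ran,
\end{equation}
and that the coefficient of $\eps^2$ in $\En(w+\eps\zeta)$ is
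\begin{equation}\label{eq:Q}
\begin{split}
\Q_w(\zeta)={}&\int|\Db v+\alpha u|^2+\tfrac12\big|\Herm(D\alpha+2vu^*)\big|^2\\
&+\int2\lan\Db u,\alpha v\ran-\big\lan h_-,vv^*+\tfrac12[\alpha,\alpha^*]\big\ran.
\end{split}
\end{equation}
In view of (\ref{eq:DD}) and $\Db m=-(\Db u)u^*-u(Du)^*$, the system (\ref{eq:EL}) is equivalent to each of the systems
\begin{align}
D\Db u&=-h_-u,&\Db h_-&=-2(\Db u)u^*,\label{eq:EL-}\\
\Db Du&=-h_+u,&Dh_+&=-2(Du)u^*.\label{eq:EL+}
\end{align}

The linearized vortex operator, augmented by a gauge fixing condition, is
\[\DD_w(v,\alpha):=\big(\Db v+\alpha u,\ D\alpha+2vu^*\big).\]
If $\DD_w\zeta=0$ then the first line of (\ref{eq:Q}), evaluated at $\chi_R\zeta$, is at most $\int|d\chi_R|^2|\zeta|^2$. Moreover,
\begin{equation}\label{eq:cutoff}
\lim_{R\to\infty}\int|d\chi_R|^2|\zeta|^2=0,\qquad\text{if }\lan z\ran^{-1/2}\zeta\in L^2 .
\end{equation}

\subsection*{Vortices and polynomial modules}
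For a vortex $w$ we define
\[S(w):=\big\{\ell u\ \big|\ \ell\text{ is a holomorphic section of }E^*\text{ over }\C\big\}\cap\C[z]^N.\]

\begin{thm}[Venugopalan--Woodward \cite{VW}]\label{thm:VW}
The map $w\mapsto S(w)$ induces a bijection from the gauge classes of vortices of rank $k$ with bounded $u$ to the submodules of $\C[z]^N$ of rank $k$. If $B$ is a basis matrix of $S(w)$, then $u=gB$ for a holomorphic trivialization $g:\C\times\C^k\to E$.
\end{thm}

This is the main theorem of \cite{VW} for the action of $\U(k)$ on $\Hom(\C^N,\C^k)$. In the language of that article, vortices correspond to holomorphic bundles $\mathcal V\to\C P^1$ of rank $k$ together with a map $\mathcal O^N\to\mathcal V$ that is surjective at $\infty$. The dual of this map identifies $\mathcal V^*$ with a subsheaf of $\mathcal O^N$ that is a subbundle at $\infty$. Such a subsheaf amounts to its module of polynomial sections, which is $S(w)$. Physicists call $B$ the moduli matrix \cite{EINOS}.

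We also use that $m(z)\to0$ as $|z|\to\infty$, for every vortex with bounded $u$ \cite[Corollary 4]{Z2}. Boundedness of $u$ will turn out to be automatic. For $S\neq0$ we denote by $b(S)$ the degree of the greatest common divisor of the maximal minors of a basis matrix, and we put $b(\{0\}):=0$. Thus $b(S(w))=0$ iff $u(z)$ is surjective for every $z$.

\section{Proof of the main result}

\subsection{Reduction to splitting and instability}\label{subsec:reform}

\begin{thm}[Splitting]\label{thm:split}
Let $w$ be a solution. Then $h_\pm\geq0$, and $\ker h_\pm$ are parallel subbundles of $E$. Put $E_+:=\ker h_-$ and $E_-:=E_+^\perp$, and let $w_\pm$ be the pairs that $w$ induces on $E_\pm$. Then $E_-\subseteq\ker h_+$, the pair $w_+$ is a vortex, the pair $w_-$ is an antivortex, they are compatible, and $m$ is positive definite on $E_-$ at every point.
\end{thm}

The proof is given in Section \ref{subsec:split} and does not use Theorem \ref{thm:VW}. In particular, every solution satisfies $m=\frac12(h_++h_-)\geq0$, that is,
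\begin{equation}\label{eq:bounds}
0\leq m\leq\one,\qquad 0\leq uu^*\leq\one,\qquad0\leq h_\pm\leq2\cdot\one.
\end{equation}
Hence Theorem \ref{thm:VW} applies to all vortices. We keep the notation $E_\pm$, $w_\pm=(u_\pm,A_\pm)$ from now on, and write $m_\pm:=\one-u_\pm u_\pm^*$.

\begin{thm}[Instability]\label{thm:unstable} Let $w$ be a solution.
\begin{enui}
\item\label{un:base} We have $\ind w\geq2\,\rk E_-\cdot b(S(w_+))$.
\item\label{un:free} If $u_+$ and $u_-$ are surjective at every point, and $w_+$ and $w_-$ have positive energy, then $w$ is not stable.
\end{enui}
\end{thm}

This theorem is proved in Section \ref{subsec:unstable}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf We prove (\ref{main:split}).} One direction is contained in Theorem \ref{thm:split}. Conversely, let $w$ be the direct sum of a compatible vortex $w_+$ and antivortex $w_-$. The first relation in (\ref{eq:compat}) gives $m=m_+\oplus m_-$. Hence
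\[\En(w)=\En(w_+)+\En(w_-)<\infty,\qquad h_-=0\oplus2m_-.\]
The first equation in (\ref{eq:EL-}) and the diagonal blocks of the second one hold because $w_\pm$ are solutions. The off-diagonal blocks of $\Db h_-+2(\Db u)u^*$ are $2(\Db u_+)u_-^*=0$ and $2(\Db u_-)u_+^*$. The latter is the adjoint of $2u_+D(u_-^*)=0$. So $w$ is a solution.

{\bf We prove (\ref{main:class}).} If $m_-$ is positive definite in the above direct sum, then its first summand is $\ker h_-$. Together with Theorem \ref{thm:split}, this shows that gauge classes of solutions correspond bijectively to compatible couples $(w_+,w_-)$ with $m_->0$, up to gauge equivalence of each member. We assign to such a couple the modules
\[S_+:=S(w_+),\qquad S_-:=S(\bar w_-).\]
By Theorem \ref{thm:VW}, it remains to translate the conditions on $w_\pm$. Lemma \ref{le:const} shows that $m_->0$ iff $S_-$ contains no nonzero constant vector. Write $u_+=g_+B_+$ and $\bar u_-=g_-B_-$ as in Theorem \ref{thm:VW}. Then $u_-^*=B_-^Tg_-^T$, where $g_-^T:E_-\to\C^{\rk E_-}$ is an isomorphism at every point. Therefore
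\begin{align*}
u_+u_-^*&=g_+B_+B_-^Tg_-^T,\\
u_+D(u_-^*)&=2g_+B_+(B_-')^Tg_-^T+g_+B_+B_-^TD(g_-^T).
\end{align*}
So (\ref{eq:compat}) holds iff $B_+B_-^T=0$ and $B_+(B_-')^T=0$. By the product rule these are the relations of Definition \ref{defi:adm}. The identities (\ref{eq:quant}) follow from Lemma \ref{le:energy}, applied to $w_+$ and $\bar w_-$.

{\bf We prove (\ref{main:stab}).} For a vortex the second line of (\ref{eq:Q}) vanishes. So vortices are stable, and by conjugation so are antivortices.

Let $w$ be a solution that is neither. Then $w_+$ and $w_-$ have positive energy, since a pair of energy $0$ is both a vortex and an antivortex. In particular, $h_+\not\equiv0$ and $h_-\not\equiv0$. Suppose that $w$ is stable. Theorem \ref{thm:unstable}(\ref{un:base}) shows that $u_+$ is surjective everywhere. Applied to $\bar w$, it shows that the component of $u$ in $\ker h_+$ is surjective everywhere. Since $E_-\subseteq\ker h_+$, the same is true of $u_-$. This contradicts Theorem \ref{thm:unstable}(\ref{un:free}).

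Finally, let $N=n$. By Lemma \ref{le:mod} we have $b(S_+)=d_+$, so Theorem \ref{thm:unstable}(\ref{un:base}) gives $\ind w\geq2d_+\rk h_-$. By (\ref{eq:quant}), conjugation interchanges $d_+$ and $d_-$. Applying the last estimate to $\bar w$, we obtain (\ref{eq:ind}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:split} (splitting)}\label{subsec:split}
We need the following two results, whose proofs are given in Section \ref{subsec:proofs}. The operator $\LL$ is defined in (\ref{eq:L}).

\begin{prop}[Maximum principle for the massive block]\label{prop:max}
Let $(u,A)$ be a pair, $\psi$ a smooth section of $\Hom(\C^N,E)$, and $h$ a smooth, square integrable, hermitian section of $\End E$ such that $\LL h=2\psi\psi^*$. Then $h\geq0$, the kernel of $h$ is a parallel subbundle of $E$, and $\psi^*$ vanishes on this kernel.
\end{prop}

\begin{lemma}[Scaling identity]\label{le:scaling}
Every solution satisfies $\int\tr(h_+h_-)=0$.
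\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:split}]
We apply $D$ to the second equation in (\ref{eq:EL-}) and insert the first one. Using (\ref{eq:DD}), we get
\[\Delta_Ah_-+[f,h_-]=2h_-uu^*-2(\Db u)(\Db u)^*.\]
The commutator on the left is skew-hermitian. Taking hermitian parts, and treating (\ref{eq:EL+}) in the same way, we obtain
\begin{equation}\label{eq:Lh}
\LL h_-=2(\Db u)(\Db u)^*,\qquad\LL h_+=2(Du)(Du)^*.
\end{equation}
Since $\En(w)<\infty$, the sections $h_\pm$ are square integrable. Proposition \ref{prop:max} shows that $h_\pm\geq0$ and that $\ker h_\pm$ are parallel subbundles. It also shows that $(\Db u)^*$ vanishes on $\ker h_-$, and that $(Du)^*$ vanishes on $\ker h_+$.

Now $\tr(h_+h_-)=|h_+^{1/2}h_-^{1/2}|^2\geq0$ at every point. By Lemma \ref{le:scaling} this function vanishes identically. Hence $h_+h_-=0$, and so
\[E_-=\operatorname{im}h_-\subseteq\ker h_+.\]

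The splitting $E=E_+\oplus E_-$ is parallel, so it is preserved by $f$. It is also preserved by $h_-$, and therefore by $m=h_-+f$. This means that $u_+u_-^*=0$ and $m=m_+\oplus m_-$. On $E_+$ we have $h_-=0$ and $\Db u_+=0$. On $E_-$ we have $h_+=0$ and $Du_-=0$. The energies of $w_+$ and $w_-$ add up to $\En(w)$. Thus $w_+$ is a vortex and $w_-$ is an antivortex. On $E_-$ the endomorphism $2m_-=h_-$ is positive definite.

Since $\Db h_-$ preserves the splitting, the $\Hom(E_+,E_-)$-block of the second equation in (\ref{eq:EL-}) reads $(\Db u_-)u_+^*=0$. Its adjoint is the second relation in (\ref{eq:compat}).
\end{proof}

\subsection{Proofs of Proposition \ref{prop:max} and Lemma \ref{le:scaling}}\label{subsec:proofs}
Let $\phi$ and $c$ be continuous functions on a domain in $\R^2$. We say that $\Delta\phi\leq c\phi$ holds \emph{in the barrier sense} iff near every point $z_0$ there is a smooth function $g\geq\phi$ with $g(z_0)=\phi(z_0)$ and $\Delta g(z_0)\leq c(z_0)\phi(z_0)$. Hopf's maximum principle extends to such functions \cite{Ca}. We use two forms of it. If $c=0$ then $\phi$ is superharmonic. If $\phi\geq0$ then $\phi$ is either positive everywhere or identically zero.

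\begin{proof}[Proof of Proposition \ref{prop:max}]\setcounter{claim}{0}
Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $h$, and $\phi_k:=\lambda_1+\dots+\lambda_k$. These are continuous functions.

\begin{claim}\label{claim:barrier}
Let $z_0\in\R^2$, and let $e_1,\ldots,e_n$ be orthonormal eigenvectors of $h(z_0)$ for $\lambda_1,\ldots,\lambda_n$. For every $k$ there is a smooth function $g\geq\phi_k$ such that $g(z_0)=\phi_k(z_0)$ and
\[\Delta g(z_0)\leq2\sum_{j\leq k}\lambda_j(z_0)\,|u(z_0)^*e_j|^2.\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:barrier}]
We extend the $e_j$ by parallel transport along the rays from $z_0$, and put $g:=\sum_{j\leq k}\lan he_j,e_j\ran$. The minimum of such sums over all orthonormal $k$-frames is $\phi_k$. Hence $g\geq\phi_k$, with equality at $z_0$. At $z_0$ we have $\nabla e_j=0$ and $\Delta_Ae_j=0$. Therefore, at this point,
\[\Delta g=\sum_{j\leq k}\lan(\Delta_Ah)e_j,e_j\ran=\sum_{j\leq k}\big(2\lambda_j|u^*e_j|^2-2|\psi^*e_j|^2\big).\qedhere\]
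\end{proof}

By Claim \ref{claim:barrier} with $k=1$, the function $\lambda_1$ is superharmonic on the open set where it is negative. Hence $\max\{-\lambda_1,0\}$ is subharmonic on $\R^2$. It is also square integrable, so the mean value inequality on large discs shows that it vanishes. Thus $h\geq0$.

Claim \ref{claim:barrier} now gives $\Delta\phi_k\leq2|u|^2\phi_k$ in the barrier sense. So each $\phi_k$ is positive everywhere or identically zero. It follows that $h$ has constant rank, and $\ker h$ is a smooth subbundle.

Let $e$ be a local section of $\ker h$. Differentiating $he=0$ gives $(\nabla_jh)e=-h\nabla_je$. Expanding the identity $\lan\Delta_A(he),e\ran=0$, we then find
\[\lan(\Delta_Ah)e,e\ran=2\sum_{j=1,2}\lan h\nabla_je,\nabla_je\ran\geq0.\]
By the equation for $h$, the left hand side equals $-2|\psi^*e|^2$. Hence $\psi^*e=0$ and $h\nabla_je=0$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:scaling}]
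The functions $H:=\tr\big((Du)(\Db u)^*\big)$ and $T:=\tr(h_+h_-)=|m|^2-|f|^2$ are integrable. By (\ref{eq:EL-}) and (\ref{eq:EL+}),
\begin{align*}
\Db H&=-\tr\big(h_+u(\Db u)^*\big)-\tr\big((Du)u^*h_-\big)\\
&=\tfrac12\tr(h_+Dh_-)+\tfrac12\tr\big((Dh_+)h_-\big)=\tfrac12DT.
\end{align*}
We multiply this by $z\chi_R$ and integrate by parts. Since $\Db z=0$ and $Dz=2$, the result is
\[\int\chi_RT=\int z\big(H\,\Db\chi_R-\tfrac12T\,D\chi_R\big).\]
The function $|z|\,|d\chi_R|$ is bounded independently of $R$ and vanishes for $|z|<R$. So the right hand side tends to $0$ as $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unstable} (instability)}\label{subsec:unstable}
We regard sections of $\Hom(E_+,E_\pm)$ as endomorphisms of $E$ that vanish on $E_-$. Since $\Db u_+=0$ and $u_+u_-^*=0$, every such section $\xi$ satisfies
\begin{equation}\label{eq:Dxi}
\DD_w(\xi u_+,-\Db\xi)=\big(0,\ -D\Db\xi+2\xi u_+u_+^*\big).
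\end{equation}
The following result is proved in Appendix \ref{sec:weighted}.

\begin{prop}[Massive block on weighted spaces]\label{prop:weighted}
Let $w$ be a solution, $E'\in\{E_+,E_-\}$, $\lambda\in\R$, and $\eta$ a smooth section of $\Hom(E_+,E')$ with $\lan z\ran^\lambda\eta\in L^2$. Then there exists a smooth section $\xi$ of $\Hom(E_+,E')$ such that
\[-D\Db\xi+2\xi u_+u_+^*=\eta,\qquad\lan z\ran^\lambda\big(|\xi|+|\nabla\xi|\big)\in L^2.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]\setcounter{claim}{0}
{\bf We prove (\ref{un:base}).} We abbreviate $k:=\rk E_+$, $l:=\rk E_-$ and $b:=b(S(w_+))$, and may assume that $l,b>0$. By Theorem \ref{thm:VW} and the Smith normal form over $\C[z]$, there is a holomorphic trivialization of $E_+$ in which
\[u_+=\operatorname{diag}(p_1,\ldots,p_k)B_0.\]
Here $B_0$ is a polynomial matrix that is surjective at every point, and the $p_j$ are nonzero polynomials with $\sum_j\deg p_j=b$. We also fix a holomorphic trivialization of $E_-$.

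Let $\Xi$ be the space of meromorphic sections of $\Hom(E_+,E_-)$ given by the matrices $(r_{ij}/p_j)$, where the $r_{ij}$ are polynomials with $\deg r_{ij}<\deg p_j$. Then $\dim_\C\Xi=lb$. Every nonzero $\xi_0\in\Xi$ has a pole, while $\xi_0u_+$ has none.

We choose a compactly supported smooth function $\rho$ that equals $1$ near all zeros of the $p_j$. For $\xi_0\in\Xi$ we define
\[v_0:=\rho\,\xi_0u_+,\qquad\alpha_0:=-(\Db\rho)\xi_0.\]
These sections are smooth and compactly supported. They satisfy $\DD_w(v_0,\alpha_0)=(0,-\eta)$, where $\eta$ is a compactly supported section of $\Hom(E_+,E_-)$. Let $\xi$ be given by Proposition \ref{prop:weighted} with $E'=E_-$ and $\lambda=0$. Choosing $\xi$ for a basis of $\Xi$, we may assume that it depends linearly on $\xi_0$. By (\ref{eq:Dxi}) and (\ref{eq:bounds}),
\[\zeta=(v,\alpha):=(v_0+\xi u_+,\ \alpha_0-\Db\xi)\]
is a square integrable element of $\ker\DD_w$. If $v=0$ then $\rho\xi_0=-\xi$ away from the zeros of the $p_j$. Then $\xi_0$ has no pole, so $\xi_0=0$. Thus the map $\xi_0\mapsto v$ is injective.

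The section $v$ takes values in $E_-$, and $\alpha$ is a section of $\Hom(E_+,E_-)$. It follows that $\alpha v=0$ and $\lan h_-,\alpha^*\alpha\ran=0$. So (\ref{eq:Q}) and (\ref{eq:cutoff}) give
\[\lim_{R\to\infty}\Q_w(\chi_R\zeta)=-\int\big\lan h_-,vv^*+\tfrac12\alpha\alpha^*\big\ran.\]
Since $h_-$ is positive definite on $E_-$, the right hand side is a negative definite quadratic form in $\xi_0$. As $\Xi$ has finite dimension, $\xi_0\mapsto\Q_w(\chi_R\zeta)$ is negative definite for large $R$. Hence $\ind w\geq2lb$.

{\bf We prove (\ref{un:free}).}
\begin{claim}\label{claim:e}
There exist $e_\pm\in\C^N$ such that $u_\pm(0)e_\pm=0$ and $u_\pm e_\pm\not\equiv0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:e}]
The dimension of $\ker u_+(z)$ is constant. If there were no $e_+$, then this kernel would be independent of $z$, and so would the row space of a basis matrix of $S(w_+)$. Lemma \ref{le:mod} would give $\deg S(w_+)=b(S(w_+))=0$. By Lemma \ref{le:energy} this contradicts $\En(w_+)>0$. The same reasoning applies to $\bar w_-$.
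\end{proof}

With these vectors we define
\[X(z):=\frac{e_+e_-^*}{z}\in\End\C^N,\qquad v_+^0:=u_+X,\qquad v_-^0:=-u_-X^*.\]
The section $u_+e_+$ is holomorphic, the section $u_-e_-$ is antiholomorphic, and both vanish at $0$. Hence $v^0_\pm$ extend smoothly over $0$. They satisfy $\Db v_+^0=0$, $Dv_-^0=0$ and $|v^0_\pm|\leq C\lan z\ran^{-1}$.

We apply Proposition \ref{prop:weighted} to the solution $w_+$, with $\lambda=-\frac12$ and $\eta=-2v_+^0u_+^*$. By (\ref{eq:Dxi}) we obtain a section $\xi_+$ of $\End E_+$ such that
\[\zeta_+=(v_+,\alpha_+):=(v_+^0+\xi_+u_+,\ -\Db\xi_+)\]
satisfies $\DD_{w_+}\zeta_+=0$ and $\lan z\ran^{-1/2}\zeta_+\in L^2$. Since $w_+$ is a vortex, (\ref{eq:Q}) and (\ref{eq:cutoff}) show that $\Q_{w_+}(\chi_R\zeta_+)\to0$ as $R\to\infty$.

We carry out the same construction for the vortex $\bar w_-$ and the holomorphic section $\bar v^0_-$, and conjugate the result. This gives a variation $\zeta_-=(v_-,\alpha_-)$ of $w_-$ such that
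\[v_-=v_-^0+\xi_-u_-,\qquad\Q_{w_-}(\chi_R\zeta_-)\to0,\]
where $\xi_-$ is a section of $\End E_-$. Let $\zeta:=\zeta_+\oplus\zeta_-$.

\begin{claim}\label{claim:null}
We have $v_+u_-^*+u_+v_-^*=0$ and $\lim_{R\to\infty}\Q_w(\chi_R\zeta)=0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:null}]
The terms containing $\xi_\pm$ vanish because $u_+u_-^*=0$. The remaining terms are $u_+Xu_-^*-u_+Xu_-^*=0$. For any two pairs $w_1,w_2$ we have
\[\En(w_1\oplus w_2)=\En(w_1)+\En(w_2)+\int|u_1u_2^*|^2.\]
Comparing the coefficients of $\eps^2$ along $w+\eps\chi_R\zeta$ and using the first assertion, we get $\Q_w(\chi_R\zeta)=\Q_{w_+}(\chi_R\zeta_+)+\Q_{w_-}(\chi_R\zeta_-)$. Both terms tend to $0$.
\end{proof}

Suppose that $w$ is stable, and let $\zeta'$ be a compactly supported variation. For large $R$, the value of the bilinear form of $\Q_w$ on $(\chi_R\zeta,\zeta')$ is
\[\frac12\,\frac d{d\eps}\Big|_{\eps=0}d\En(w+\eps\zeta)\zeta'.\]
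This number does not depend on $R$. By the Cauchy--Schwarz inequality for the nonnegative form $\Q_w$ and Claim \ref{claim:null}, it is $0$. In view of (\ref{eq:first}), the derivative of $\Db h_-+2(\Db u)u^*$ in the direction $\zeta$ therefore vanishes.

We compute the $\Hom(E_+,E_-)$-block of this derivative. The connection of $w+\eps\zeta$ preserves the splitting of $E$. So the corresponding block of $h_-$ is that of $m$, which is $O(\eps^2)$ by Claim \ref{claim:null}. What remains is
\[2(\Db v_-+\alpha_-u_-)u_+^*+2(\Db u_-)v_+^*.\]
By (\ref{eq:compat}) we have $u_-u_+^*=0$ and $(\Db u_-)u_+^*=0$. Hence all terms containing $\alpha_-$ or $\xi_\pm$ drop out. For $z\neq0$ the expression thus equals
\[-2\Db(u_-X^*)u_+^*+2(\Db u_-)X^*u_+^*=-2u_-(\Db X^*)u_+^*=\frac{4\,(u_-e_-)(u_+e_+)^*}{\bar z^2}.\]
By Claim \ref{claim:e} the sections $u_\pm e_\pm$ have only isolated zeros, so this is not identically zero. The contradiction shows that $w$ is not stable.
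\end{proof}

\appendix

\section{The massive block on weighted spaces}\label{sec:weighted}

Conjugation by a weight is used here as in the treatment of the massive block in \cite{Z1}. The estimate below requires only $m\in L^2$, and no pointwise decay.

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Let $\xi$ be a section of $\Hom(E_+,E')$. Then $\xi h_-=0$ and $\xi uu^*=\xi u_+u_+^*$. Using (\ref{eq:DD}) and $f=\one-uu^*-h_-$, we find
\begin{gather*}
-D\Db\xi+2\xi u_+u_+^*=\LL\xi+h_-\xi=-\Delta_A\xi+V\xi,\\
V\xi:=uu^*\xi+\xi uu^*+h_-\xi.
\end{gather*}
By Theorem \ref{thm:split} and (\ref{eq:bounds}), $V$ is a bounded symmetric endomorphism of $\Hom(E_+,E')$, and $\lan V\xi,\xi\ran\geq|u^*\xi|^2$.

Let $\mathcal H$ be the completion of the space of compactly supported smooth sections with respect to the norm $(\|\xi\|_2^2+\|\nabla\xi\|_2^2)^{1/2}$. We have $|\xi|^2=|u^*\xi|^2+\lan m\xi,\xi\ran$. Kato's inequality and Ladyzhenskaya's inequality $\|\phi\|_4^2\leq C\|\phi\|_2\|d\phi\|_2$ give
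\[\|\xi\|_2^2\leq\|u^*\xi\|_2^2+\|m\|_2\|\xi\|_4^2\leq\|u^*\xi\|_2^2+C\|m\|_2\|\xi\|_2\|\nabla\xi\|_2.\]
Since $\|m\|_2<\infty$, there is a constant $c>0$ such that
\begin{equation}\label{eq:coercive}
\int|\nabla\xi|^2+\lan V\xi,\xi\ran\geq c\|\xi\|_{\mathcal H}^2,\qquad\forall\xi\in\mathcal H.
\end{equation}

For $K\geq1$ we put $\varrho:=(K^2+|z|^2)^{\lambda/2}$ and $\theta:=d\log\varrho$. Then $|\theta|\leq|\lambda|/(2K)$. Consider the bounded bilinear form on $\mathcal H$ given by
\[\mathcal B(\xi',\varphi):=\int\lan\nabla\xi'-\theta\xi',\nabla\varphi+\theta\varphi\ran+\lan V\xi',\varphi\ran.\]
For $\varphi=\xi'$ it differs from the left hand side of (\ref{eq:coercive}) by $-\int|\theta|^2|\xi'|^2$. It is therefore coercive if $K$ is large. By the Lax--Milgram lemma there exists $\xi'\in\mathcal H$ with $\mathcal B(\xi',\varphi)=\int\lan\varrho\eta,\varphi\ran$ for all $\varphi\in\mathcal H$. This says that $\xi:=\varrho^{-1}\xi'$ is a weak solution of $-\Delta_A\xi+V\xi=\eta$, tested with $\varrho\varphi$. By elliptic regularity $\xi$ is smooth. The weighted bound follows from $\xi'\in\mathcal H$.
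\end{proof}

\section{Auxiliary results on vortices and modules}\label{sec:aux}

The lemmas of this appendix use Theorems \ref{thm:VW} and \ref{thm:split}, but not Theorem \ref{thm:unstable}. The first one is the usual energy identity. We include a proof to fix the constants.

\begin{lemma}\label{le:energy}
Every vortex satisfies $\En(w)=\int\tr f=2\pi\deg S(w)$.
\end{lemma}

\begin{proof}
By (\ref{eq:EL}) we have $\Delta|u|^2=2|\nabla u|^2-2\tr(m-m^2)$. Since $f=m$, the energy density is therefore $\tr m-\frac12\Delta\tr m$. Furthermore,
\[\Big|\int\tr m\,\Delta\chi_R\Big|\leq CR^{-1}\|m\|_2,\qquad \tr m\geq0.\]
Integrating against $\chi_R$ and letting $R\to\infty$, we obtain $\En(w)=\int\tr m=\int\tr f$.

Write $u=gB$ as in Theorem \ref{thm:VW}, and put $d:=\deg S(w)$. The function $\phi:=\log|\det g|^2$ satisfies $\Delta\phi=-2\tr f$, because $\det g$ is a holomorphic section of $\det E$ without zeros. For large $|z|$ we have $\phi=\log\det(uu^*)-\log\det(BB^*)$. Since $uu^*\to\one$, the Cauchy--Binet formula gives $\phi=-2d\log|z|+O(1)$. The mean of $\phi$ over the circle of radius $r$ has derivative $-\frac1\pi\int_{|z|<r}\tr f$ with respect to $\log r$. Hence $\int\tr f=2\pi d$.
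\end{proof}

\begin{lemma}\label{le:const}
For a vortex $w$, the endomorphism $m$ is positive definite at every point iff $S(w)$ contains no nonzero constant vector.
\end{lemma}

\begin{proof}
We have $h_+=2m$. By (\ref{eq:Lh}) and Proposition \ref{prop:max}, $\ker m$ is a parallel subbundle on which $(Du)^*$ vanishes. It is flat, because $f=m$. If it is nonzero then it has a parallel section $e$ of norm $1$. The row vector $e^*u$ is annihilated by $D$ and $\Db$ and has norm $1$. So it is a nonzero constant element of $S(w)$.

Conversely, let $\ell$ be a holomorphic section of $E^*$ such that $\ell u$ is a nonzero constant. Since $uu^*\to\one$ at infinity, $\ell$ is bounded. By (\ref{eq:DD}) we have $\Delta_A\ell=\ell f=\ell m$, and hence
\[\Delta|\ell|^2=2|\nabla\ell|^2+2\lan\ell m,\ell\ran\geq0.\]
A bounded subharmonic function on $\R^2$ is constant. It follows that $\ell m=0$, so $m$ is not positive definite.
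\end{proof}

\begin{lemma}\label{le:mod}
If the $\C(z)$-span of a submodule $S\subseteq\C[z]^N$ has a basis of constant vectors, then $b(S)=\deg S$. If $N=n$ then both members of every admissible datum have this property.
\end{lemma}

\begin{proof}
Let $B$ be a basis matrix of $S$, and $B_0$ a constant matrix whose rows form a basis of the span. Then $B=CB_0$ for a square matrix $C$. This matrix is polynomial, because $B_0$ has a constant right inverse. The maximal minors of $B$ are constant multiples of $\det C$. This gives the first assertion.

Let $N=n$, and let $W_\pm$ be the $\C(z)$-spans of $S_\pm$. Their dimensions add up to $N$, so each of them is the annihilator of the other. Differentiating $P\cdot Q=0$ shows that $P'\cdot Q=-P\cdot Q'=0$ for $P\in S_+$ and $Q\in S_-$. Hence $W_+$ and $W_-$ are closed under differentiation. The derivative of a vector of the reduced row echelon basis of $W_\pm$ lies in $W_\pm$ and vanishes in all pivot columns, so it is zero. Thus this basis is constant.
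\end{proof}

\end{document}
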